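\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bp}{\mathbf p}
\newcommand{\Lk}{\mathcal L}
\newcommand{\Qk}{\mathcal Q}
\newcommand{\lam}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Typical absolute continuity on the plane]{A short proof of typical absolute continuity\\ for self-similar measures on the plane}
\author{Claude}
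\date{Autonomous unpublished manuscript}

\begin{abstract}
Take $k$ contracting similarities $x\mapsto\lam_i x+t_i$ of the complex plane, with fixed distinct translations and fixed probabilities. Solomyak and \'Spiewak proved that the associated self-similar measure is absolutely continuous for almost every $(\lam_1,\ldots,\lam_k)$ at which the similarity dimension exceeds $2$. We give a short, self-contained proof of this theorem. It uses no inverse theorem for entropy, no Fourier analysis and no random self-similar measures. The main steps are an application of the area formula and an interpolation argument, both concerning the derivatives of the natural projection with respect to the parameter.
\end{abstract}

\maketitle

\section{Introduction and main results}

A self-similar measure is either singular or absolutely continuous, and in the presence of overlaps it is usually hard to tell which. One expects absolute continuity for typical parameters as soon as the similarity dimension exceeds the dimension of the space. This has been confirmed by two methods. The transversality method is elementary, but it needs a hypothesis which is generally available only in part of the parameter space. The other method combines Hochman's inverse theorem for entropy with power decay of the Fourier transform. It reaches the whole super-critical region, but for non-homogeneous systems both ingredients have to be developed anew for a class of random measures.

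In this paper we reach the whole region by elementary means. Transversality forbids tangencies between the graphs of the natural projections, viewed as functions of the parameter. We allow tangencies, and show that they cannot be typical on a set of super-critical parameters of positive measure.

\subsection{Typical absolute continuity on the plane}

Write $\D=\{z\in\C:|z|<1\}$ and $\D_*=\D\setminus\{0\}$. Let $\lam\in\D_*^k$, $t\in\C^k$, and let $\bp=(p_1,\ldots,p_k)$ be a probability vector. The \emph{self-similar measure} $\nu^{\bp}_{\lam,t}$ is the only Borel probability measure $\nu$ on $\C$ with
\begin{equation}\label{eq:stationary}
\nu=\sum_{i=1}^k p_i\, g_i\nu,\qquad\text{where } g_i(x)=\lam_i x+t_i
\end{equation}
and $g_i\nu$ is the push-forward. Its \emph{similarity dimension} is
\[
s(\lam,\bp)=\frac{H(\bp)}{-\sum_{i} p_i\log|\lam_i|},\qquad H(\bp)=-\sum_{i} p_i\log p_i .
\]
We prove the following theorem of Solomyak and \'Spiewak \cite[Theorem 1.1]{SoSp}.

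\begin{thm}\label{thm:main}
Let $k\ge2$, let $t_1,\ldots,t_k\in\C$ be distinct, and let $\bp$ be a probability vector with all $p_i>0$. Then $\nu^{\bp}_{\lam,t}$ is absolutely continuous with respect to planar Lebesgue measure for Lebesgue almost every $\lam\in\D_*^k$ satisfying $s(\lam,\bp)>2$.
\end{thm}

The proof gives the conclusion almost everywhere on \emph{every} complex line through the origin (Proposition~\ref{prop:lines}), including the line $\lam_1=\dots=\lam_k$ of homogeneous systems. It also applies on the real line (Remark~\ref{rem:real}). Like the original proof, it gives no bound on the Hausdorff dimension of the exceptional set in Theorem~\ref{thm:main}. We do not reprove the results of \cite{SoSp} on random self-similar measures, which are no longer needed.

\subsection{Background}

The problem goes back to the work of Erd\H{o}s on Bernoulli convolutions; see the survey \cite{PSS}. The transversality method of Pollicott and Simon \cite{PoSi} led to Solomyak's theorem that almost every Bernoulli convolution in the super-critical range is absolutely continuous \cite{Sol,PeSo}. For non-homogeneous systems on the line \cite{Neu,NW} and for complex Bernoulli convolutions \cite{SX}, it covers only part of the super-critical region. Chandra and Solomyak \cite{ChSo} have recently treated general holomorphic families, again assuming transversality.

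Hochman \cite{Hoc14,Hoc15} computed the dimension for typical parameters without this assumption. Shmerkin \cite{Shm} deduced absolute continuity for homogeneous systems on the line, by writing the measure as a convolution of one of full dimension and one with power Fourier decay. The homogeneous planar case is due to Shmerkin and Solomyak \cite{ShSo16}; see also \cite{CoSh}. Non-homogeneous measures are not convolutions. Saglietti, Shmerkin and Solomyak \cite{SSS} overcame this on the line using a disintegration into random convolutions from \cite{GSSY}, and \cite{SoSp} carries out that program in the plane. It requires a version of Hochman's theorem and a complex Erd\H{o}s--Kahane argument, both for random measures. We know of no other earlier proof of Theorem~\ref{thm:main}. The recent solution of the exact overlaps conjecture \cite{OAI,KK} concerns dimension on the line and plays no role here.

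Several of our ingredients are known. The entropy formula in Proposition~\ref{prop:jets} is a special case of a theorem of Feng and Hu \cite[Theorem 2.8]{FH}, which builds on Ledrappier and Young \cite{LY}; we include a direct proof. A power series and its derivatives were viewed as a point of a self-affine set in \cite{ShSo06,HS}, and Rapaport and Varj\'u \cite{RV} studied the entropy of such vectors. Bounds on the number of zeros, as in Lemma~\ref{lem:zeros}, are classical (see \cite{BBBP}), and a bound on the order of vanishing is also what gives typical exponential separation in \cite{Hoc14}. Finally, Section~\ref{sec:tangency} follows the differentiation argument of Peres and Solomyak \cite{PeSo}, with a Jacobian weight inserted as in the Kac--Rice formula. What we believe to be new are Theorems~\ref{thm:tangency} and~\ref{thm:higher} below, and their use in place of transversality.

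\subsection{Strategy of the proof}

Multiply all the contraction ratios by one complex parameter $z$. The self-similar measure becomes the law of $F(z)$, where $F$ is a random power series. Let $d_m(z)$ be the entropy dimension of the random vector $(F(z),F'(z),\ldots,F^{(m)}(z))$. Then $d_0\le2$, while for large $m$ this vector determines the symbolic sequence, so that $d_m$ equals the similarity dimension. We prove that, for almost every $z$,
\[
\text{the law of $F(z)$ is singular}\quad\Longrightarrow\quad d_1(z)=d_0(z)\quad\Longrightarrow\quad d_m(z)=d_0(z)\ \text{ for all } m .
\]
So at almost every singular parameter the similarity dimension is at most $2$.

For the first implication, let $f$ be the difference of two independent copies of $F$. The transversality method bounds the area of $\{z:|f(z)|\le r\}$ by $O(r^2)$, which fails near a multiple zero. However, the integral of $|f'|^2$ over this set is always $O(r^2)$, by the area formula. After averaging over the two copies, this integral controls the density of $F(z)$ multiplied by the conditional variance of $F'(z)$ given $F(z)$. Where the density is infinite, the variance must vanish.

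For the second implication, suppose that we know $F$ to precision $r$ on a disc of radius $r^{1/M}$. The equality $d_1=d_0$ lets us learn $F'$ to the same precision at $M$ points of this disc, at a negligible cost in entropy. Interpolating $F'$ and integrating, we then know $F$ to precision $O(r)$ on the larger disc of radius $r^{1/(M+1)}$. Repeating this finitely many times gives as many derivatives as we wish.

\subsection{Random power series and their jets}\label{sec:series}

From now on $k$, $t$ and $\bp$ are as in Theorem~\ref{thm:main}. Equip $\Om=\{1,\ldots,k\}^\N$ with the measure $\PP=\bp^\N$ and the left shift $\sigma$, and write $u|_n=u_1\ldots u_n$. Fix a vector
\[
a=(a_1,\ldots,a_k)\in(\C\setminus\{0\})^k\quad\text{with}\quad\max_i|a_i|=1,
\]
so that $za\in\D_*^k$ exactly when $z\in\D_*$. For a word $w$ of length $n\geq 0$ put $a_w=a_{w_1}\cdots a_{w_n}$, and define
\[
F_u(z)=\sum_{n=0}^\infty a_{u|_n}\,t_{u_{n+1}}\,z^n,\qquad u\in\Om,\ z\in\D .
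\]
The coefficients are bounded by $\max_i|t_i|$. Hence each derivative of $F_u$ is bounded on compact subsets of $\D$, uniformly in $u$, and depends continuously on $u$. We omit the subscript when $u$ is random with law $\PP$.

For $\lam=za$ we have $F_u(z)=\lim_n g_{u_1}\circ\dots\circ g_{u_n}(0)$. Thus $F(z)$ has law $\nu_z:=\nu^{\bp}_{za,t}$, whose similarity dimension is
\[
s(z)=H(\bp)/\chi(z),\qquad\text{where }\chi(z)=-\sum_i p_i\log|za_i| .
\]
The \emph{$m$-jet} of $F$ at $z$ is the random vector
\[
J_m(z)=\bigl(F(z),F'(z),\ldots,F^{(m)}(z)\bigr)\in\C^{m+1}.
\]
For $y\in\C^d=\R^{2d}$, let $[y]_r$ be the cube containing $y$ in the standard grid of half-open cubes of side $r$. We write $H$ for Shannon entropy and $I$ for mutual information.

\begin{prop}\label{prop:jets}
For every $z\in\D_*$ and $m\ge0$,
\[
d_m(z):=\lim_{r\to0}\frac{H([J_m(z)]_r)}{\log(1/r)}=\frac{I(u_1;J_m(z))}{\chi(z)} .
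\]
Moreover, $d_0(z)\le2$, and $d_m(z)=s(z)$ for all sufficiently large $m$.
\end{prop}

The two implications described above are the following.

\begin{thm}\label{thm:tangency}
For almost every $z\in\D_*$ such that $\nu_z$ is singular, $F'(z)$ is almost surely equal to a Borel function of $F(z)$, and consequently $d_1(z)=d_0(z)$.
\end{thm}

\begin{thm}\label{thm:higher}
For almost every $z\in\D_*$ such that $d_1(z)=d_0(z)$, we have $d_m(z)=d_0(z)$ for all $m$.
\end{thm}

\section{Preliminaries}

Logarithms are natural and $\Lk$ is Lebesgue measure on $\C$. A scale $r$ is \emph{dyadic} if $r=2^{-n}$ for some $n\in\N$. All constants may depend on $t$, $\bp$ and $a$.

\subsection{Entropy}

If a random vector $Y$ takes values in a subset of $\C^d$ of diameter at most $Kr$, then $[Y]_r$ takes at most $(K+2)^{2d}$ values, so
\begin{equation}\label{eq:count}
H([Y]_r)\le2d\log(K+2).
\end{equation}
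Applying this on each level set of a discrete random variable $B$ on $\Om$, we get:
\begin{equation}\label{eq:determines}
\text{if $B(u)=B(v)$ implies $|Y(u)-Y(v)|=O(r)$, then $H([Y]_r\mid B)=O(1)$.}
\end{equation}

For a countable Borel partition $\Qk$ of $\C^d$, let $\Qk(y)$ be the cell containing $y$.

\begin{lem}\label{lem:fine}
Let $\xi$ be a random variable with finitely many values and $Y$ a random vector in $\C^d$. Then $I(\xi;\Qk(Y))\le I(\xi;Y)$ for every $\Qk$. For every $\eps>0$ there is $\eta>0$ such that $I(\xi;\Qk(Y))\ge I(\xi;Y)-\eps$ whenever all cells of $\Qk$ have diameter at most $\eta$.
\end{lem}

\begin{proof}
Let $\mu$ be the law of $Y$, and let the probability vector $\phi(y)$ be the law of $\xi$ given $Y=y$. Then
\[
H(\xi\mid Y)=\int H(\phi)\,d\mu,\qquad H(\xi\mid\Qk(Y))=\int H\bigl(\E_\mu(\phi\mid\Qk)\bigr)\,d\mu,
\]
and the first claim follows from concavity. The operators $\E_\mu(\,\cdot\mid\Qk)$ are contractions of $L^1(\mu)$. As the mesh of $\Qk$ tends to $0$, they converge to the identity on compactly supported continuous functions, hence on all of $L^1(\mu)$. The second claim follows, since $H$ is bounded and uniformly continuous on the simplex.
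\end{proof}

\subsection{Singular measures}

By the differentiation theorem for dyadic cubes, a probability measure $\nu$ on $\C$ is singular if and only if
\begin{equation}\label{eq:singular}
r^{-2}\nu([x]_r)\longrightarrow\infty\quad\text{for $\nu$-a.e.\ $x$, as $r\to0$ along dyadic scales.}
\end{equation}
The next lemma is standard.

\begin{lem}\label{lem:pure}
Each $\nu^{\bp}_{\lam,t}$ is either singular or absolutely continuous. The set of $\lam\in\D_*^k$ for which it is singular is Borel.
\end{lem}

\begin{proof}
Similarities preserve both singularity and absolute continuity. By uniqueness of the Lebesgue decomposition, the singular part of $\nu^{\bp}_{\lam,t}$ therefore satisfies \eqref{eq:stationary}. If it is non-zero, its normalization must be $\nu^{\bp}_{\lam,t}$ itself.

The measure $\nu^{\bp}_{\lam,t}$ is the law of $\Pi_\lam(u)=\lim_n g_{u_1}\circ\dots\circ g_{u_n}(0)$, which is continuous in $(\lam,u)$. By Fubini's theorem, $\nu^{\bp}_{\lam,t}([\Pi_\lam(u)]_r)$ is a Borel function of $(\lam,u)$. So \eqref{eq:singular} is a Borel condition on $\lam$.
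\end{proof}

\subsection{Zeros of power series}

Let $\tau=\min_{i\ne j}|t_i-t_j|>0$. For $u,v\in\Om$ put $f_{u,v}=F_u-F_v$, and let $|u\wedge v|$ be the length of the longest common prefix of $u$ and $v$.

\begin{lem}\label{lem:zeros}
For every $R\in(0,1)$ there is $C_R$ such that, if $u\ne v$ and $|b|\le\tau/2$, then $f_{u,v}-b$ has at most $C_R(|u\wedge v|+1)$ zeros in $\{|z|\le R\}$, counted with multiplicity.
\end{lem}

\begin{proof}
Let $n=|u\wedge v|$ and $\alpha=\min_i|a_i|$. The coefficient of $z^n$ in $f_{u,v}$ is $a_{u|_n}(t_{u_{n+1}}-t_{v_{n+1}})$. So the coefficient of $z^n$ in $g=f_{u,v}-b$ has modulus at least $\alpha^n\tau/2$, also when $n=0$.

Fix $\rho\in(R,1)$. We have $|g|\le B$ on $\{|z|\le\rho\}$, with $B$ independent of $u,v,b$. For $|\zeta|\le R$, the Blaschke factor $\rho(z-\zeta)/(\rho^2-\bar\zeta z)$ has modulus $1$ on $\{|z|=\rho\}$ and modulus at most $\theta=2R\rho/(R^2+\rho^2)<1$ on $\{|z|\le R\}$. Suppose that $g$ has $N$ zeros in $\{|z|\le R\}$. Dividing by the corresponding factors and using the maximum principle, we get $|g|\le B\theta^N$ on $\{|z|\le R\}$. Cauchy's estimate now gives $(\alpha R)^n\tau/2\le B\theta^N$, which is the required bound on $N$.
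\end{proof}

\section{Entropy dimension of jets}

\begin{proof}[Proof of Proposition~\ref{prop:jets}]
Fix $z$ and $m$; constants may depend on both. Write $J=J_m(z)$, $\chi=\chi(z)$ and $h=I(u_1;J)$. Let
\[
S_j=-\log|a_{u|_j}z^j|.
\]
This is a random walk with positive bounded steps of mean $\chi$.

If $u|_j=w$, then $F_u(\zeta)=P_w(\zeta)+a_w\zeta^jF_{\sigma^ju}(\zeta)$, where the polynomial $P_w$ depends only on $w$. Taking jets at $z$ gives
\[
J(u)=b_w+A_wJ(\sigma^ju),
\]
where $b_w\in\C^{m+1}$ and the linear map $A_w$ is multiplication of jets by $a_w\zeta^j$. Its inverse is multiplication by $a_w^{-1}\zeta^{-j}$. By the Leibniz rule,
\begin{equation}\label{eq:norms}
\|A_w\|\le C(j+1)^me^{-S_j},\qquad\|A_w^{-1}\|\le C(j+1)^me^{S_j}.
\end{equation}

Given a small $r$, choose $n$ with $e^{-(n+1)\chi}<r\le e^{-n\chi}$. By the chain rule,
\begin{equation}\label{eq:chain}
H([J]_r)=\sum_{j=0}^{n-1}I\bigl(u_{j+1};[J]_r\bigm| u|_j\bigr)+H\bigl([J]_r\bigm| u|_n\bigr).
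\end{equation}
Given $u|_n$, the vector $J$ lies in a set of diameter $O((n+1)^me^{|S_n-n\chi|}r)$, by \eqref{eq:norms}. By \eqref{eq:count}, the last term of \eqref{eq:chain} is therefore $O(\log n+\E|S_n-n\chi|)=o(n)$.

Consider the $j$-th term of the sum. Given $u|_j=w$, the sequence $\sigma^ju$ has law $\PP$ and first symbol $u_{j+1}$. Knowing $[J]_r$ is then the same as knowing the cell of $J(\sigma^ju)$ in the partition $\Qk_w$ obtained by pulling back the grid under $y\mapsto b_w+A_wy$. So the $j$-th term is the average over $w$ of $I(u_1;\Qk_w(J))$, and it lies in $[0,h]$ by Lemma~\ref{lem:fine}. Now fix $\eps\in(0,1)$. For all $j\le(1-\eps)n$, by \eqref{eq:norms}, the cells of $\Qk_{u|_j}$ have diameter
\[
O\bigl((n+1)^m\exp(S_{\lfloor(1-\eps)n\rfloor}-n\chi)\bigr),
\]
which tends to $0$ in probability by the law of large numbers. By Lemma~\ref{lem:fine}, the terms with $j\le(1-\eps)n$ tend to $h$, uniformly in $j$. As $\eps$ is arbitrary, $H([J]_r)=nh+o(n)$. This proves the formula for $d_m(z)$.

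Since $F(z)$ is bounded, \eqref{eq:count} gives $d_0(z)\le2$. Finally, let $m\ge C_R$ with $R=|z|$. If $u_1\ne v_1$, then $f_{u,v}$ cannot vanish to order $m+1$ at $z$, by Lemma~\ref{lem:zeros}, so $J(u)\ne J(v)$. The compact sets $J(\{u:u_1=i\})$ are thus pairwise disjoint, and $u_1$ is a Borel function of $J$. Hence $h=H(\bp)$ and $d_m(z)=s(z)$.
\end{proof}

\section{Tangency at singular parameters}\label{sec:tangency}

In this section $r$ runs over dyadic scales with $2r\le\tau/2$. Define
\[
\Phi_r(z)=\frac1{r^2}\iint|f_{u,v}'(z)|^2\,\mathbf 1_{\{|f_{u,v}(z)|\le2r\}}\,d\PP(u)\,d\PP(v).
\]

\begin{lem}\label{lem:area}
We have $\liminf_{r\to0}\Phi_r(z)<\infty$ for almost every $z\in\D$.
\end{lem}

\begin{proof}
Fix $R\in(0,1)$ and $u\ne v$, and put $f=f_{u,v}$. The real Jacobian of $f$ is $|f'|^2$. By the area formula and Lemma~\ref{lem:zeros},
\begin{align*}
\int_{|z|\le R}|f'(z)|^2\,\mathbf 1_{\{|f(z)|\le2r\}}\,d\Lk(z)
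&=\int_{|b|\le2r}\#\{z:|z|\le R,\ f(z)=b\}\,d\Lk(b)\\
&\le4\pi r^2\,C_R\,(|u\wedge v|+1).
\end{align*}
The probability that $|u\wedge v|\ge n$ is $(\sum_ip_i^2)^n$, and $\sum_i p_i^2<1$. So $|u\wedge v|$ has finite mean, and $\int_{|z|\le R}\Phi_r\,d\Lk$ is bounded independently of $r$. Apply Fatou's lemma and let $R\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangency}]
Fix $z\in\D_*$ such that $\nu_z$ is singular and $\liminf_{r\to0}\Phi_r(z)<\infty$. Write $X=F(z)$ and $Y=F'(z)$, and consider the conditional variance
\[
V_r=\Var(Y\mid[X]_r)=\E\bigl(|Y|^2\bigm|[X]_r\bigr)-\bigl|\E(Y\mid[X]_r)\bigr|^2 .
\]
The variance of a random variable is half the mean square distance between two independent copies. So for each grid square $Q$ of side $r$ with $\nu_z(Q)>0$,
\[
\nu_z(Q)^2\,\Var(Y\mid X\in Q)=\frac12\iint|f'_{u,v}(z)|^2\,\mathbf 1_{\{F_u(z)\in Q,\ F_v(z)\in Q\}}\,d\PP(u)\,d\PP(v).
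\]
Each $Q$ has diameter less than $2r$, so summing over $Q$ gives
\[
\E\bigl(r^{-2}\nu_z([X]_r)\,V_r\bigr)\le\Phi_r(z).
\]
By Fatou's lemma, $\liminf_{r\to0}r^{-2}\nu_z([X]_r)\,V_r<\infty$ almost surely. On the other hand, almost surely $r^{-2}\nu_z([X]_r)\to\infty$ by \eqref{eq:singular}, and $V_r\to\Var(Y\mid X)$ by the martingale convergence theorem. Therefore $\Var(Y\mid X)=0$, that is, $Y=\E(Y\mid X)$ almost surely.

It follows that $J_1(z)$ and $J_0(z)$ generate the same $\sigma$-algebra up to null sets. So they have the same mutual information with $u_1$, and $d_1(z)=d_0(z)$ by Proposition~\ref{prop:jets}.
\end{proof}

\section{Excluding growth of dimension along higher jets}

In this section we prove Theorem~\ref{thm:higher}; again $r$ runs over dyadic scales. Call a measurable set $K\subset\D_*$ \emph{uniform} if
\begin{equation}\label{eq:uniform}
\sup_{z\in K}H\bigl([F'(z)]_r\bigm|[F(z)]_r\bigr)=o(\log(1/r))\quad\text{as }r\to0 .
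\end{equation}
Let $z_0\in\D_*$ be a Lebesgue density point of a uniform set $K$, and expand
\[
F_u(z)=\sum_{i\ge0}c_i(u)(z-z_0)^i
\]
near $z_0$. For $M\ge1$ define the discrete random variable
\[
T_M=\bigl[(c_0,\ c_1r^{1/M},\ c_2r^{2/M},\ \ldots,\ c_{M-1}r^{(M-1)/M})\bigr]_r .
\]
It describes $F$ to precision $O(r)$ on the disc of radius $r^{1/M}$ about $z_0$. Note that $T_1=[F(z_0)]_r$.

\begin{lem}\label{lem:step}
For each fixed $M\ge1$ we have $H(T_{M+1}\mid T_M)=o(\log(1/r))$ as $r\to0$.
\end{lem}

\begin{proof}
Constants may depend on $M$ and $z_0$. Put $\delta=r^{1/M}$, and fix $M$ disjoint closed discs of positive radius in $\D$. Since $z_0$ is a density point, for all small $r$ the image of each of these discs under $x\mapsto z_0+\delta x$ meets $K$. So we can choose points
\[
z_l=z_0+\delta x_l\in K,\qquad l=1,\ldots,M,
\]
where the $x_l\in\D$ depend on $r$, but their mutual distances are bounded below independently of $r$. Let
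\[
W=\bigl([F'(z_1)]_r,\ldots,[F'(z_M)]_r\bigr).
\]
For $u,v\in\Om$ write $e_i=c_i(u)-c_i(v)$. As $\delta^M=r$, Taylor's theorem gives, uniformly in $u$ and $v$,
\begin{align}
f_{u,v}(z_l)&=\sum_{i=0}^{M-1}e_i\,\delta^i\,x_l^i+O(r),\label{eq:taylor0}\\
f'_{u,v}(z_l)&=\sum_{i=1}^{M}i\,e_i\,\delta^{i-1}x_l^{i-1}+O(r).\label{eq:taylor1}
\end{align}

Suppose that $T_M(u)=T_M(v)$. Then $e_i\delta^i=O(r)$ for $0\le i<M$, so $f_{u,v}(z_l)=O(r)$ by \eqref{eq:taylor0}. By \eqref{eq:determines}, $H([F(z_l)]_r\mid T_M)=O(1)$. Together with \eqref{eq:uniform}, this gives
\begin{equation}\label{eq:W}
H(W\mid T_M)\le\sum_{l=1}^M\Bigl(H\bigl([F(z_l)]_r\bigm| T_M\bigr)+H\bigl([F'(z_l)]_r\bigm|[F(z_l)]_r\bigr)\Bigr)=o(\log(1/r)).
\end{equation}

Suppose that, in addition, $W(u)=W(v)$. Then the left-hand side of \eqref{eq:taylor1} is $O(r)$ for every $l$. The Vandermonde matrix $(x_l^{i-1})_{1\le l,i\le M}$ has a bounded inverse, because the $x_l$ are bounded and separated. Hence $e_i\delta^{i-1}=O(r)$ for $1\le i\le M$. For these $i$ we have $\frac{i}{M+1}\ge\frac{i-1}{M}$, and so
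\[
|e_i|\,r^{i/(M+1)}\le|e_i|\,\delta^{i-1}=O(r).
\]
We also know that $e_0=O(r)$. By \eqref{eq:determines}, $H(T_{M+1}\mid T_M,W)=O(1)$. Adding this to \eqref{eq:W} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
For fixed $m$ and $r$, the function $z\mapsto H([J_m(z)]_r)$ is Borel, hence so is the set $E=\{z\in\D_*:d_1(z)=d_0(z)\}$. For each $z\in E$,
\[
H\bigl([F'(z)]_r\bigm|[F(z)]_r\bigr)=H([J_1(z)]_r)-H([J_0(z)]_r)=o(\log(1/r)).
\]
By Egorov's theorem, $E$ is a countable union of uniform sets and a null set. So almost every $z_0\in E$ is a density point of a uniform set.

Fix such a $z_0$ and integers $M>m\ge0$. If $T_M(u)=T_M(v)$, then $c_i(u)-c_i(v)=O(r^{1-m/M})$ for all $i\le m$. Using \eqref{eq:determines} at the scale $r^{1-m/M}$, and then Lemma~\ref{lem:step}, we obtain
\begin{align*}
H\bigl([J_m(z_0)]_{r^{1-m/M}}\bigr)&\le H(T_M)+O(1)\\
&\le H(T_1)+\sum_{j=1}^{M-1}H(T_{j+1}\mid T_j)+O(1)=H([F(z_0)]_r)+o(\log(1/r)).
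\end{align*}
Dividing by $\log(1/r)$ and letting $r\to0$ gives $(1-m/M)\,d_m(z_0)\le d_0(z_0)$. Now let $M\to\infty$ to get $d_m(z_0)\le d_0(z_0)$. The opposite inequality holds because $[J_m(z_0)]_r$ determines $[J_0(z_0)]_r$.
\end{proof}

\section{Absolute continuity of self-similar measures}

We first combine the preceding results on a single line of parameters.

\begin{prop}\label{prop:lines}
Let $a$ be any vector as in Section~\ref{sec:series}. Then $\nu^{\bp}_{za,t}$ is absolutely continuous for almost every $z\in\D_*$ with $s(za,\bp)>2$.
\end{prop}

\begin{proof}
Discard the null sets of Theorems~\ref{thm:tangency} and~\ref{thm:higher}. If $z$ is one of the remaining parameters and $\nu_z$ is singular, then $d_m(z)=d_0(z)$ for all $m$. Taking $m$ large, we get $s(z)=d_0(z)\le2$ from Proposition~\ref{prop:jets}. Thus for almost every $z$ with $s(z)>2$ the measure $\nu_z$ is not singular, and by Lemma~\ref{lem:pure} it is absolutely continuous.
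\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:pure}, the set $\mathcal E$ of $\lam\in\D_*^k$ such that $s(\lam,\bp)>2$ and $\nu^{\bp}_{\lam,t}$ is not absolutely continuous is Borel. Every complex line through the origin which meets $\D_*^k$ is spanned by a vector $a$ as in Section~\ref{sec:series}. By Proposition~\ref{prop:lines}, $\mathcal E$ meets each such line in a set of zero area. The map $(z,b)\mapsto(z,zb)$ is a diffeomorphism from $(\C\setminus\{0\})\times\C^{k-1}$ onto $\{\lam\in\C^k:\lam_1\ne0\}$, and Fubini's theorem in these coordinates shows that $\mathcal E$ has Lebesgue measure zero.
\end{proof}

\begin{rem}\label{rem:real}
The same proof works for real $a_i$, $t_i$ and $z$, with intervals in place of squares and discs, and with $r^{-1}$ in place of $r^{-2}$ in \eqref{eq:singular} and in Section~\ref{sec:tangency}. The Jacobian in Lemma~\ref{lem:area} becomes $|f'|$, which suffices because $|f'|^2=O(|f'|)$ on $[-R,R]$. Since now $d_0\le1$, one obtains absolute continuity on the line for almost every choice of contraction ratios with similarity dimension greater than $1$. This recovers the almost everywhere theorems of \cite{Sol} and \cite{SSS}.
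\end{rem}

\begin{thebibliography}{BBBP98}

\bibitem[BBBP98]{BBBP} F.~Beaucoup, P.~Borwein, D.~W. Boyd, and C.~Pinner. Multiple roots of $[-1,1]$ power series. \emph{J. London Math. Soc. (2)}, 57:135--147, 1998.

\bibitem[CS24]{CoSh} E.~Corso and P.~Shmerkin. Dynamical self-similarity, $L^q$-dimensions and Furstenberg slicing in $\R^d$. arXiv:2409.04608, 2024.

\bibitem[CS26]{ChSo} S.~Chandra and B.~Solomyak. Absolute continuity of measures generated by parametrized holomorphic IFS. arXiv:2612.33104, 2026.

\bibitem[FH09]{FH} D.-J. Feng and H.~Hu. Dimension theory of iterated function systems. \emph{Comm. Pure Appl. Math.}, 62:1435--1500, 2009.

\bibitem[GSSY16]{GSSY} D.~Galicer, S.~Saglietti, P.~Shmerkin, and A.~Yavicoli. $L^q$ dimensions and projections of random measures. \emph{Nonlinearity}, 29:2609--2640, 2016.

\bibitem[Hoc14]{Hoc14} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math. (2)}, 180:773--822, 2014.

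\bibitem[Hoc15]{Hoc15} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$. arXiv:1503.09043, 2015.

\bibitem[HS15]{HS} K.~G. Hare and N.~Sidorov. Two-dimensional self-affine sets with interior points, and the set of uniqueness. arXiv:1502.07330, 2015.

\bibitem[KK26]{KK} S.~Kittle and C.~Kogler. The exact overlaps conjecture for self-similar measures on the real line. arXiv:2610.10511, 2026.

\bibitem[LY85]{LY} F.~Ledrappier and L.-S. Young. The metric entropy of diffeomorphisms.~II. \emph{Ann. of Math. (2)}, 122:540--574, 1985.

\bibitem[Neu01]{Neu} J.~Neunh\"auserer. Properties of some overlapping self-similar and some self-affine measures. \emph{Acta Math. Hungar.}, 92:143--161, 2001.

\bibitem[NW05]{NW} S.-M. Ngai and Y.~Wang. Self-similar measures associated to IFS with non-uniform contraction ratios. \emph{Asian J. Math.}, 9:227--244, 2005.

\bibitem[Ope26]{OAI} OpenAI. The entropy-rate dimension formula for self-similar measures on the line. Preprint, 2026.

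\bibitem[PS95]{PoSi} M.~Pollicott and K.~Simon. The Hausdorff dimension of $\lambda$-expansions with deleted digits. \emph{Trans. Amer. Math. Soc.}, 347:967--983, 1995.

\bibitem[PS96]{PeSo} Y.~Peres and B.~Solomyak. Absolute continuity of Bernoulli convolutions, a simple proof. \emph{Math. Res. Lett.}, 3:231--239, 1996.

\bibitem[PSS00]{PSS} Y.~Peres, W.~Schlag, and B.~Solomyak. Sixty years of Bernoulli convolutions. In \emph{Fractal geometry and stochastics II}, pages 39--65. Birkh\"auser, 2000.

\bibitem[RV24]{RV} A.~Rapaport and P.~P. Varj\'u. Self-similar measures associated to a homogeneous system of three maps. \emph{Duke Math. J.}, 173:513--602, 2024.

\bibitem[Shm14]{Shm} P.~Shmerkin. On the exceptional set for absolute continuity of Bernoulli convolutions. \emph{Geom. Funct. Anal.}, 24:946--958, 2014.

\bibitem[Sol95]{Sol} B.~Solomyak. On the random series $\sum\pm\lambda^n$ (an Erd\H{o}s problem). \emph{Ann. of Math. (2)}, 142:611--625, 1995.

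\bibitem[SS06]{ShSo06} P.~Shmerkin and B.~Solomyak. Zeros of $\{-1,0,1\}$ power series and connectedness loci for self-affine sets. \emph{Experiment. Math.}, 15:499--511, 2006.

\bibitem[SS16]{ShSo16} P.~Shmerkin and B.~Solomyak. Absolute continuity of complex Bernoulli convolutions. \emph{Math. Proc. Cambridge Philos. Soc.}, 161:435--453, 2016.

\bibitem[S\'S23]{SoSp} B.~Solomyak and A.~\'Spiewak. Absolute continuity of self-similar measures on the plane. arXiv:2301.10620, 2023.

\bibitem[SSS18]{SSS} S.~Saglietti, P.~Shmerkin, and B.~Solomyak. Absolute continuity of non-homogeneous self-similar measures. \emph{Adv. Math.}, 335:60--110, 2018.

\bibitem[SX03]{SX} B.~Solomyak and H.~Xu. On the `Mandelbrot set' for a pair of linear maps and complex Bernoulli convolutions. \emph{Nonlinearity}, 16:1733--1749, 2003.

\end{thebibliography}

\end{document}
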